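# A short proof of the multi-hop visibility bounds for Poissonian obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mu and Sapozhnikov determined, up to constants, the probability that a path of $N+1$ straight hops reaches distance $r$ in the vacant set of a Boolean model, of Poisson cylinders, or of Brownian interlacements. We give a short proof of their full theorem. The main tool is that sliding the cross-sections of a charged cylinder sideways cannot increase its energy. The proof also gives a Gaussian tail for the transversal displacement of vacant paths.

## 1. Introduction

Write $B(r)$ for the closed ball of radius $r$ about $0$, and $K^\rho$ for the closed $\rho$-neighbourhood of $K$. In each model the obstacles form an isometry-invariant Poisson process, and each obstacle is the $\rho$-neighbourhood of a *core*: a point, a line, or a doubly infinite Brownian trajectory.

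We call the intensity measure of a family of obstacles its *mass*. Let $\Phi(K)$ be the mass of the obstacles meeting a compact set $K$. The vacant set $\mathcal V$ is open, and
$$\mathsf P(K\subset\mathcal V)=e^{-\Phi(K)}.$$
With intensity $\alpha>0$, the three models are as follows [4, 11, 10].

- **Boolean model**, $d\ge2$: $\Phi(K)=\alpha\,\mathbf E\operatorname{vol}_d(K^\rho)$. The radius $\rho$ is random, with $0<\mathbf E\rho^d<\infty$.
- **Poisson cylinders**, $d\ge3$: $\Phi(K)=\alpha\,\mathbf E\operatorname{vol}_{d-1}(\pi(K^\rho))$. Here $\rho>0$ is fixed, and $\pi$ is the orthogonal projection along a uniformly random unit vector $\xi$.
- **Brownian interlacements**, $d\ge3$: $\Phi(K)=\alpha\operatorname{cap}(K^\rho)$. Here $\rho>0$ is fixed, and $\operatorname{cap}$ is Newtonian capacity.

A *path* is a polygonal line $L$ with vertices $x_0=0$, $x_1,\dots,x_N\in B(r)$ and endpoint $x=x_{N+1}\in\partial B(r)$. Let $P^N_{\rm vis}(r)$ be the probability that some path is vacant. Put
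$$F(\ell)=\Phi([0,\ell e_1]),\qquad f(r)=e^{-F(r)}.$$
Let $\lambda=\log r$ for interlacements in $d=3$, and $\lambda=1$ in all other cases. Set
$$\delta=\frac{\lambda^2}{r},\qquad h=\sqrt{r\lambda},\qquad M=\Big(\frac r\delta\Big)^{d-1}\Big(\frac h\delta\Big)^{dN}.$$
The positive constants $c,C$ depend only on $d$, $N$ and the model, and may change from line to line.

**Theorem 1** (Mu–Sapozhnikov [7, Theorem 1.1]). *In each of the three models, for all $N\ge0$ and $r\ge2$,*
$$cMf(r)\le P^N_{\rm vis}(r)\le CMf(r).$$

Since $f(r)\le P^N_{\rm vis}(r)\le1$, the theorem is trivial on bounded ranges of $r$. We assume throughout that $r$ is large.

### Previous results

For $N=0$, Calka, Michel and Porret-Blanc [1] studied Boolean models, and Elias and Tykesson [2] obtained non-matching bounds for interlacements. Mu and Sapozhnikov proved the sharp bounds for $N=0$ in [5], and for all $N$ in [7].

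To my knowledge, [7] contains the only previous proof for general $N$. It verifies five lemmas separately in each of the three models. It also uses capacity and projection estimates from [5, 6]. Its main technical work is two capacity comparisons: a bent tube against a straight one (§4.6), and two tubes against one (§5.3).

### What is new

1. Both capacity comparisons follow here from one shearing lemma (Lemma 3). The lemma applies to discontinuous graphs, so the path needs no trimming, and steep or backtracking edges need no separate treatment. The two-tube comparison then follows from the parallelogram law, in place of Brownian hitting and escape estimates.
2. Balls and cylinders are treated together by slicing.
3. Consider a path that deviates by $\kappa h$ from the line through its endpoints. We show that it is vacant with probability at most $Ce^{-c\kappa^2}f(r)$. For interlacements, [7] obtains the exponent $\kappa\min(\kappa,\log\log r)$.

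We use only the definitions of the models and classical potential theory. No result of [5, 6, 7] is assumed, not even the case $N=0$.

The outer scheme, a union bound and a second moment, is that of [2, 5, 7]. The idea of transporting the equilibrium measure of a straight tube comes from [7], where a different map is used. Other borrowed steps are credited where they occur. Lemma 3 is similar in spirit to the theorem of Peres and Sousi [8] that a drift increases the expected volume of the Wiener sausage.

## 2. Reduction to four estimates

The *edge vectors* of a path $L$ are the vectors $x_i-x_{i-1}$. Let $w(L)$ be the largest distance of an edge vector from the line $\mathbb Rx$. Call $L$ *flat* if all its edge vectors make an angle at most $\pi/8$ with $e_1$. An obstacle *$q$-grazes* a segment $\Sigma$ if it meets $\Sigma$ but contains no closed ball of radius $q$ centred on $\Sigma$.

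**Proposition 2.** *The following hold in all three models.*

**(A) Bending.** *Every path satisfies $\Phi(L)\ge F(r)+c\,w(L)^2/h^2-C$.*

**(B) Separation.** *Let $L,L'$ be flat paths and $0<\varepsilon\le1$. Suppose an edge of $L'$ contains a segment $\Sigma$ of length at least $r/(16N+8)$ with $\operatorname{dist}(\Sigma,L)\ge\varepsilon$. Then $\Phi(L\cup\Sigma)\ge F(r)+c\,\varepsilon/\delta-C$.*

**(C) Length.** *A path of length $r+s\le2r$ satisfies $\Phi(L)\le F(r)+C(1+s/\lambda)$.*

**(D) Grazing.** *For $0<q\le r^{-1/4}$, the obstacles that $q$-graze a given segment of length $\ell\le2r$ have mass at most $C(1+q\ell/\lambda^2)$.*

In (B), the segment $\Sigma$ and all edges of $L$ make an angle at most $\pi/4$ with the endpoint $x$ of $L$. Moreover, the orthogonal projection of $\Sigma$ onto $\mathbb Rx$ lies in $[0,x]$.

We first deduce Theorem 1, and prove the proposition in Sections 3 and 4.

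### Upper bound

Fix an integer $k\ge1$ and consider the paths with $(k-1)h\le w(L)<kh$. We divide them into cells.

Partition $\partial B(r)$ into at most $C(r/\delta)^{d-1}$ pieces of diameter at most $\delta$. Fix a piece and a point $re$ in it. If one of our paths ends in this piece, its edge vectors lie within $kh+2\delta\le2kh$ of $\mathbb Re$. In coordinates with first axis $e$, its vertices $x_1,\dots,x_N$ therefore lie in
$$[-r,r]\times[-2Nkh,2Nkh]^{d-1}.$$
Cut every side of this box into $\lceil kh/\delta\rceil$ equal parts. A *cell* specifies the piece containing $x$ and the small box containing each of $x_1,\dots,x_N$. There are at most $Ck^{dN}M$ cells.

Fix a path $L$ in a cell, and let $L'$ be any path in the same cell. Corresponding vertices differ by $se+z$, where $|s|\le2\lambda^2/(kh)$ and $|z|\le C\delta$. In particular, they are at most $r^{-1/4}$ apart.

Let $\Sigma$ be an edge of $L$ of length $\ell>0$. The component of $e$ orthogonal to $\Sigma$ has length at most $2kh/\ell$, and $\delta\le2\lambda^2/\ell$. Hence the corresponding edge $\Sigma'$ of $L'$ stays within
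$$q_\Sigma=\min(r^{-1/4},\,C\lambda^2/\ell)$$
of the line through $\Sigma$.

Discard the obstacles that come within distance $1$ of a vertex of $L$, or that $q_\Sigma$-graze an edge $\Sigma$ of $L$. By (D), they have mass at most $C$.

Any remaining obstacle that meets $L$ contains a ball of radius $q_\Sigma$ centred at a point $p$ of some edge $\Sigma$, with $p$ at distance more than $1$ from both ends. The edge $\Sigma'$ crosses the hyperplane through $p$ orthogonal to $\Sigma$, and does so inside this ball. So the obstacle blocks every path in the cell.

The cell therefore contains a vacant path with probability at most $e^{-\Phi(L)+C}$. By (A),
$$P^N_{\rm vis}(r)\le CMf(r)\sum_{k\ge1}k^{dN}e^{-c(k-1)^2}\le CMf(r).\tag{1}$$

### Lower bound

Let $b=r/(4N+2)$ and $t_0=0$. Under an auxiliary probability $\mathbf P$, choose $a_0,\dots,a_N\in\mathbb R^{d-1}$ and $t_1,\dots,t_N$ independently and uniformly subject to
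$$|a_0|\le\tfrac14,\qquad \frac hr\le|a_i|\le\frac{2h}r,\qquad (2i-1)b\le t_i\le2ib\qquad(1\le i\le N).$$
Let $L$ be the graph of
$$y(t)=\sum_{i=0}^Na_i(t-t_i)_+,\qquad t\ge0,$$
stopped on hitting $\partial B(r)$. Its slope is at most $1/3$, so $L$ is a flat path containing the graph over $[0,r/2]$.

Every edge makes an angle at most $Ch/r$ with the first edge. So $L$ has length at most $r/\cos(Ch/r)\le r+C\lambda$. Let $X=\mathbf P(L\subset\mathcal V)$, a function of the obstacles. By (C),
$$\mathsf EX\ge cf(r).$$

Take an independent copy $\tilde y,\tilde L$. Both $y$ and $\tilde y$ are affine on each interval $J_j=[2jb,(2j+1)b]$, $0\le j\le N$. Let $D$ be the maximum of $|y-\tilde y|$ over these intervals.

On some subinterval of length $b/4$ we have $|y-\tilde y|\ge D/2$. Since $y$ is $1$-Lipschitz, the corresponding segment of $\tilde L$ is at distance at least $D/3$ from $L$. By (B),
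$$\mathsf EX^2=\mathbf E\,e^{-\Phi(L\cup\tilde L)}\le Cf(r)\big(\mathbf Ee^{-cD/\delta}+e^{-c/\delta}\big).\tag{2}$$

On $J_j$ we have $y(t)=t\sum_{i\le j}a_i-\sum_{i\le j}a_it_i$. Compare slopes and intercepts with those of $\tilde y$, and take differences in $j$. This gives
$$|a_i-\tilde a_i|\le CD/r,\qquad |a_it_i-\tilde a_i\tilde t_i|\le CD.$$
For $i\ge1$ it follows that $|t_i-\tilde t_i|\le CD/|a_i|\le CDr/h$. Hence, for all $s>0$,
$$\mathbf P(D\le s)\le C\Big(\frac sr\Big)^{d-1}\Big(\frac sh\Big)^{dN}=\frac CM\Big(\frac s\delta\Big)^{d-1+dN}.$$
Thus $\mathbf Ee^{-cD/\delta}\le C/M$. Also $e^{-c/\delta}\le C/M$, because $M\le r^C$. So (2) gives $\mathsf EX^2\le Cf(r)/M$, and
$$P^N_{\rm vis}(r)\ge\mathsf P(X>0)\ge\frac{(\mathsf EX)^2}{\mathsf EX^2}\ge cMf(r).\qquad\blacksquare$$

**Remark.** Summing (1) only over $k>\kappa$ gives a Gaussian tail. Conditionally on the existence of a vacant path, the probability that some vacant path has $w(L)\ge\kappa h$ is at most $Ce^{-c\kappa^2}$.

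## 3. Proposition 2 for balls and cylinders

For the Boolean model, let $\pi$ be the identity and $m=d$. For cylinders, let $m=d-1$. In both cases $m\ge2$, the variables $\pi$ and $\rho$ are independent, and
$$\Phi(K)=\alpha\,\mathbf E\operatorname{vol}_m\big((\pi K)^\rho\big),$$
where the neighbourhood is taken in the range of $\pi$.

A *disc* is an $(m-1)$-dimensional ball of radius $\rho$. Let $\omega$ be its area. Then
$$F(\ell)=F(0)+\alpha\ell\,\mathbf E\big[\omega|\pi e_1|\big].$$

**Proof of (C).** Sum this formula over the edges and use subadditivity of $\Phi$. $\blacksquare$

**Proof of (D).** An obstacle whose core comes within $\rho-q$ of the segment does not $q$-graze it. So the grazing mass is at most
$$F(0)+C\ell\,\mathbf E\big[\rho^{m-1}-(\rho-q)_+^{m-1}\big]\le C+Cq\ell.\qquad\blacksquare$$

For (A) and (B), slice the range of $\pi$ by hyperplanes orthogonal to $\pi x$. Each slice meeting $[0,\pi x]$ also meets $\pi L$, so it contains a disc lying in $(\pi L)^\rho$. These discs contribute volume $\omega|\pi x|$, and
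$$\alpha\mathbf E\big[\omega|\pi x|\big]=F(r)-F(0).$$
For a vector $v$, write $\tau=|\pi v\cdot\pi x|/|\pi x|$.

**Proof of (A).** Take an edge whose vector $v$ attains $w=w(L)$. The $\rho$-neighbourhood of its projection has volume at least $\omega|\pi v|$, and lies in a slab of slices of width $\tau+2\rho$. Using discs outside this slab, we get
$$\operatorname{vol}_m\big((\pi L)^\rho\big)\ge\omega\big(|\pi x|+|\pi v|-\tau-2\rho\big).$$
Since $\tau\le|\pi v|\le2r$,
$$|\pi v|-\tau\ge\frac{|\pi v|^2-\tau^2}{4r}\ge\frac{|\pi v\wedge\pi x|^2}{4r^3}.$$
By isotropy, $\mathbf E|\pi v\wedge\pi x|^2=c|v\wedge x|^2=cw^2r^2$, where $c>0$ because $m\ge2$. Take expectations, noting that $\mathbf E[\omega\rho]<\infty$. $\blacksquare$

**Proof of (B).** Two discs in one slice, with centres at distance $s$, cover area at least $\omega+c\rho^{m-2}\min(s,\rho)$. Indeed, consider the lines parallel to the line of centres and within $\rho/2$ of it. On each of them the second disc adds length at least $\min(s,\rho)$.

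Let $v$ be the vector of $\Sigma$, and let $p$ be an independent uniform point of $\Sigma$. If the slice through $\pi p$ meets $[0,\pi x]$, it contains discs centred at $\pi p$ and at a point of $\pi L$. Otherwise it contains a whole disc not yet counted. Therefore
$$\Phi(L\cup\Sigma)\ge F(r)-F(0)+c\,\mathbf E\Big[\rho^{m-2}\,\tau\,\min\big(\operatorname{dist}(\pi p,\pi L),\rho\big)\Big].$$
It suffices to show that for each fixed $p\in\Sigma$, with probability at least $c$,
$$\tau\ge cr\quad\text{and}\quad\operatorname{dist}(\pi p,\pi L)\ge c\varepsilon.$$
For the Boolean model this is immediate.

For cylinders, the event $|\xi\cdot x|\le r/2$ has a fixed probability $c_0>0$. On this event,
$$\pi v\cdot\pi x=v\cdot x-(\xi\cdot v)(\xi\cdot x)\ge|v|r/5,$$
so $\tau\ge|v|/5$.

The set $L-p$ lies in a union of $N+1$ two-dimensional linear subspaces. Since $d\ge3$, there is $\eta=\eta(d,N)>0$ such that $\xi$ is at distance at least $\eta$ from all of them with probability at least $1-c_0/2$. In that case, for every $z\in L-p$,
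$$|\pi z|=|z|\operatorname{dist}(\xi,\mathbb Rz)\ge\eta\varepsilon.$$
Both events occur with probability at least $c_0/2$. $\blacksquare$

## 4. Proposition 2 for Brownian interlacements

### 4.1. Preliminaries

Let $G(p)=c_d|p|^{2-d}$ be the Brownian Green function, and let $I(\mu)=\iint G(p-p')\,\mu(dp)\mu(dp')$ be the energy. We use the following classical facts [3, 9].

- Capacity is monotone, subadditive, isometry-invariant and homogeneous of degree $d-2$. Also $\operatorname{cap}K=\operatorname{cap}\partial K$.
- The equilibrium measure $\gamma_K$ is carried by $\partial K$, and its mass and energy both equal $\operatorname{cap}K$. Its potential $U_K=G*\gamma_K$ is the Brownian hitting probability of $K$, and $-\frac12\Delta U_K=\gamma_K$. For a ball, $U_{B(s)}(p)=\min(1,(s/|p|)^{d-2})$.
- For every finite positive measure $\mu$ on $K$,
$$\operatorname{cap}K\ge2\mu(K)-I(\mu).\tag{3}$$
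- For compactly supported positive measures $\mu,\mu'$ of finite energy, and compactly supported Lipschitz $\varphi$,
$$\Big(\int\varphi\,d(\mu-\mu')\Big)^2\le\tfrac12\,I(\mu-\mu')\int|\nabla\varphi|^2.\tag{4}$$

Write points as $(t,z)\in\mathbb R\times\mathbb R^{d-1}$, and put
$$\psi(s)=\int_\rho^su^{2-d}\,du.$$
The function $\psi(|z|)$ is harmonic off the axis. For $r^{1/4}\le s\le6r$ we have $c\lambda\le\psi(s)\le C\lambda$. This is the source of the logarithms in $d=3$.

We need two bounds on $F$, obtained as in [6, Lemma 2.1] and [7, Lemma 3.2]. For $T=[0,\ell e_1]^\rho$, integrate $U_T=1$ along the axis:
$$\ell=\int\gamma_T(dp)\int_0^\ell G(p-te_1)\,dt\ge c\,\psi(\rho+\ell/2)\operatorname{cap}T.$$
Hence
$$F(\ell)\le C\ell/\lambda\qquad(\ell\ge2r^{1/4}).\tag{5}$$
For $\ell\le\ell'$, scaling and monotonicity give $F(\ell')\le(\ell'/\ell)^{d-2}F(\ell)$. Hence
$$0\le F(\ell')-F(\ell)\le C(\ell'-\ell)/\lambda\qquad(r/2\le\ell\le\ell'\le3r).\tag{6}$$

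### 4.2. The shearing lemma

Let $r/2\le R\le2r$, and consider the hollow cylinder $S=[0,R]\times\{|z|=\rho\}$. Together with two balls of radius $\rho$, it covers the boundary of $[0,Re_1]^\rho$. So
$$\alpha\operatorname{cap}S\ge F(R)-C.\tag{7}$$

By rotational symmetry, $\gamma_S=\nu\otimes\sigma$, where $\sigma$ is the uniform probability on $\{|z|=\rho\}$. We claim that
$$\nu(dt)\ge\frac c\lambda\,dt\quad\text{on }[0,R].\tag{8}$$
Since $S\subset B(3r)$, we have $U_S\le1/2$ on $\partial B(6r)$. The maximum principle in $B(6r)\cap\{|z|>\rho\}$ gives
$$1-U_S\ge\frac{\psi(|z|)}{2\psi(6r)}.$$
Away from the rims of $S$, the surface density of $\gamma_S$ is half the sum of the two one-sided normal derivatives of $1-U_S$. Both are nonnegative, and the outer one is at least $\psi'(\rho)/(2\psi(6r))$. This proves (8).

For a bounded Borel function $y:[0,R]\to\mathbb R^{d-1}$, let $\mu_y$ be the image of $\gamma_S$ under the shear
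$$(t,z)\mapsto(t,z+y(t)).$$
It has mass $\operatorname{cap}S$. If $K$ contains the graph of $y$, then $\mu_y$ is carried by $K^\rho$. Define the energy drop
$$\Gamma(y)=\operatorname{cap}S-I(\mu_y).$$

**Lemma 3.**

(i) *For every $y$, we have $\Gamma(y)\ge0$.*

(ii) *Suppose $y$ is affine on an interval $J$ of length $\tau>0$, and its increment over $J$ has norm $\beta\ge\sqrt r$. Then*
$$\Gamma(y)\ge\frac c\lambda\min\Big(\tau,\frac{\beta^2}\tau\Big).$$

*Proof.* Write $G$ as a mixture of Gaussians, and take the Fourier transform in $z$:
$$G(t,z)=c\int_0^\infty du\;u^{1-d}e^{-t^2/2u^2}\int_{\mathbb R^{d-1}}e^{-|\zeta|^2/2}e^{i\zeta\cdot z/u}\,d\zeta.$$
Insert this in $\Gamma(y)=I(\mu_0)-I(\mu_y)$. Fubini's theorem applies for each fixed $u$, and gives
$$\begin{aligned}\Gamma(y)=c\int_0^\infty du\;u^{1-d}&\iint\nu(ds)\nu(dt)\,e^{-(s-t)^2/2u^2}\\&\times\int e^{-|\zeta|^2/2}\,|\hat\sigma(\zeta/u)|^2\Big(1-\cos\frac{\zeta\cdot(y(s)-y(t))}u\Big)d\zeta,\end{aligned}$$
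where $\hat\sigma(\zeta)=\int\cos(\zeta\cdot z)\,\sigma(dz)$. The integrand is nonnegative, which proves (i).

For (ii), keep only the region $\rho\le u\le\sqrt r$, $|s-t|\le u$, $|\zeta|\le1$. There $\hat\sigma(\zeta/u)\ge\cos1$. Also $\int_{|\zeta|\le1}(1-\cos\zeta\cdot v)\,d\zeta\ge c\min(1,|v|^2)$ for all $v$. Together with (8), this gives
$$\Gamma(y)\ge\frac c{\lambda^2}\int_\rho^{\sqrt r}du\;u^{1-d}\iint_{\substack{s,t\in[0,R]\\|s-t|\le u}}\min\Big(1,\frac{|y(s)-y(t)|^2}{u^2}\Big)ds\,dt.$$

Fix $u$, and cut $J$ into $n=\lceil\tau/u\rceil$ equal intervals. Each such interval $J'$ lies in an interval $J''\subset[0,R]$ of length $u$. On $J'$, the function $y$ traces a segment of length $\beta/n$ at constant speed. So for each $t\in J''$, at least half of the points $s\in J'$ satisfy $|y(s)-y(t)|\ge\beta/(4n)$.

Since $nu\le\tau+u\le2\max(\tau,\beta)$, the double integral is at least $c\,\tau u\min(1,\beta^2/\tau^2)$. The remaining integral in $u$ is $\psi(\sqrt r)\ge c\lambda$. $\blacksquare$

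### 4.3. Proof of (A)

Let $e$ be a unit vector at an angle $\phi\le\pi/4$ from $x$. The projection of $L$ onto $\mathbb Re$ is an interval of length $R\in[r\cos\phi,2r]$. Choose coordinates in which this interval is $[0,R]$ on the first axis.

The projections of the edges not orthogonal to $e$ cover $[0,R]$. So $L$ contains the graph of a piecewise affine, possibly discontinuous, function $y$ on $[0,R]$. We may require the graph to contain any one prescribed edge not orthogonal to $e$. Apply (3) to $\mu_y$, and then use (7) and (6):
$$\Phi(L)\ge\alpha\operatorname{cap}S+\alpha\Gamma(y)\ge F(r)-C-C\frac{r\phi^2}\lambda+\alpha\Gamma(y).\tag{9}$$

Let $w=w(L)$. If $w<2\sqrt r$, take $\phi=0$ and use Lemma 3(i).

Otherwise, prescribe an edge whose vector $v$ attains $w$. Change the sign of $v$ if necessary, so that its angle $\theta$ with $x$ is at most $\pi/2$. Then $w=|v|\sin\theta$.

This edge could be orthogonal to $x$, so we tilt the axis slightly. Obtain $e$ by turning $x/r$ towards $v$ through the angle $\phi=\eta w/r$, where $0<\eta\le1/4$ will be fixed below. Since $|v|\le2r$, we have $\phi\le\theta/2$. The components of $v$ along and across $e$ have lengths
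$$\tau=|v|\cos(\theta-\phi)\ge|v|\sin\phi\ge\frac{\eta w^2}{2r},\qquad\beta=|v|\sin(\theta-\phi)\ge\frac w2\ge\sqrt r.$$
Also $\beta^2/\tau\ge w^2/(8r)$. Lemma 3(ii) and (9) now give
$$\Phi(L)\ge F(r)-C+(c\eta-C\eta^2)\frac{w^2}{h^2},$$
with $c,C$ independent of $\eta$. Choose $\eta$ small. $\blacksquare$

### 4.4. Proof of (B)

Take $x/r$ as the first axis, and $R=r$. Then $L$ is the graph of a $1$-Lipschitz function $y$, and $\Sigma$ is a graph over an interval $J\subset[0,r]$ of length at least $cr$. Let $\tilde y$ follow $\Sigma$ on $J$ and equal $y$ elsewhere. On $J$ we have $|\tilde y-y|\ge\varepsilon$.

By the parallelogram law and Lemma 3(i),
$$I\Big(\frac{\mu_y+\mu_{\tilde y}}2\Big)\le\operatorname{cap}S-\frac14I(\mu_y-\mu_{\tilde y}).$$
So (3) and (7) give
$$\Phi(L\cup\Sigma)\ge F(r)-C+\frac\alpha4I(\mu_y-\mu_{\tilde y}).$$

Extend $y$ continuously to $\mathbb R$ by constants, and set
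$$\varphi(t,z)=\Big(\varepsilon-\operatorname{dist}\big((t,z-y(t)),S\big)\Big)_+.$$
This function is $2$-Lipschitz. Shears preserve volume, so its support has volume $\operatorname{vol}_d(S^\varepsilon)\le Cr\varepsilon$. Hence $\int|\nabla\varphi|^2\le Cr\varepsilon$.

Now $\varphi=\varepsilon$ on the support of $\mu_y$. For $t\in J$, a fixed $\sigma$-fraction of the points $z$ make an angle at most $\pi/3$ with $\tilde y(t)-y(t)$. These points satisfy $|z+\tilde y(t)-y(t)|\ge\rho+\varepsilon/2$, and so $\varphi(t,z+\tilde y(t))\le\varepsilon/2$. Since $\varphi\le\varepsilon$ everywhere, (8) gives
$$\int\varphi\,d(\mu_y-\mu_{\tilde y})\ge c\,\varepsilon\,\nu(J)\ge c\,\varepsilon r/\lambda.$$
By (4), $I(\mu_y-\mu_{\tilde y})\ge c\,\varepsilon r/\lambda^2=c\,\varepsilon/\delta$. $\blacksquare$

### 4.5. Proof of (C)

We straighten the path, as in [7, §5.3]. Lay the edges of $L$ in order along a line, with gaps of length $4\rho$. Assign each point of $L^\rho$ to the first edge within distance $\rho$ of it, and move it rigidly with that edge.

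This Borel map decreases no distance. For points assigned to the same edge this is clear. Otherwise, suppose their nearest points on their respective edges are at arclength distance $g$ along $L$. Their distance is then at most $g+2\rho$ before the move, and at least $g+4\rho-2\rho$ after it.

So the image of $\gamma_{L^\rho}$ has the same mass and no larger energy. By (3), $\Phi(L)\le F(r+s+4\rho N)$. Now apply (6). $\blacksquare$

### 4.6. Proof of (D)

Let $\Sigma=[0,\ell e_1]$, $A=\Sigma^{\rho-q}$ and $T=\Sigma^\rho$. The core of a grazing obstacle meets $T$ but not $A$. Since $\int U_A\,d\gamma_T=\int U_T\,d\gamma_A=\operatorname{cap}A$, the grazing mass is at most
$$\alpha(\operatorname{cap}T-\operatorname{cap}A)=\alpha\int_{\partial T}(1-U_A)\,d\gamma_T.$$
Put $a=r^{1/4}$. As in [5], we treat the ends and the middle of $\partial T$ separately.

*Ends: $t<a$ or $t>\ell-a$.* Comparison with a ball of radius $\rho-q$ inside $A$ gives $1-U_A\le Cq$ on $\partial T$. The ends are covered by $Ca$ unit balls. Each has $\gamma_T$-measure at most $C$, because $U_T\le1$ at its centre. So the ends contribute at most $Cqa\le C$.

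*Middle: $a\le t_0\le\ell-a$.* In the region $|t-t_0|<a$, $\rho-q<|z|<a$, consider the harmonic function
$$H(t,z)=\frac{\psi(|z|)-\psi(\rho-q)}{\psi(a)}+\frac{(t-t_0)^2}{a^2}-\frac{|z|^2-(\rho-q)^2}{(d-1)a^2}.$$
On the inner boundary, $H\ge0=1-U_A$. On the rest of the boundary, $H\ge1/2$. By the maximum principle, $1-U_A\le2H$. At $t=t_0$ and $|z|=\rho$ this gives $1-U_A\le Cq/\lambda$.

The middle is nonempty only if $\ell\ge2a$. By (5), it then contributes at most $Cq\ell/\lambda^2$. $\blacksquare$

This completes the proof of Proposition 2, and hence of Theorem 1.
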